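\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{A short proof of Burdges' signalizer functor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Cherlin--Zilber conjecture predicts that an infinite simple group of
finite Morley rank is algebraic. Signalizer functors entered its study
through Borovik's work on groups of odd type \cite{Bo95}. His completeness
theorem applies to \emph{nilpotent} functors, whereas the subgroups that
arise in practice are at first only known to be \emph{solvable}. Burdges
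\cite[Theorem 4.2]{Bu04} linked the two situations: a solvable signalizer
functor with at least one infinite value has a non-trivial connected
nilpotent normal subfunctor.

Burdges obtains this from a theory of unipotence in characteristic zero,
built on indecomposable abelian groups, their radicals and their reduced
ranks. He constructs one subfunctor for each characteristic, and shows that
if they all vanish then the connected components of the original values are
good tori. The argument calls on Wagner's theorem about fields of positive
characteristic \cite{Wa01}, a result on Engel elements, the conjugacy of Hall
subgroups, and the structure theory of nilpotent groups. The later
treatments in \cite[\S1]{Bu07} and \cite[\S2.1]{DJ} keep this framework.

Here we prove the same theorem, in full generality, with none of these
ingredients. A connected solvable linear algebraic group is unipotent exactly
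when it has no non-trivial character. We take this as a definition, allowing
characters with values in any field whose additive group is involved in the
given functor. One construction then covers every characteristic, as well as
the case in which no field is involved. Apart from elementary properties of
rank, the proof uses only the three classical facts stated at the start of
\S\ref{secU}.

Two ideas are retained from \cite{Bu04}. The comparison of ranks in
Lemma~\ref{exists} is adapted from the proof of Theorem~2.16 there, although
it now gives non-triviality instead of nilpotence; related comparisons of
additive and multiplicative groups appear in \cite[\S2]{FITW}. The induction
in Lemma~\ref{cent} follows that of \cite[Lemma 3.6]{Bu04}, with the usual
norm map of coprime action also doing the work of Hall's theorem. Our
definition may be viewed as dual to Fr\'econ's pseudo-tori \cite{Fr09}, the
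divisible abelian groups with no definable quotient isomorphic to the
additive group of a field.

In \S\ref{secU} we define the unipotent radical and prove that it is
non-trivial and nilpotent. Centralizers are treated in \S\ref{secC}, and the
theorem is deduced in \S\ref{secSF}. The consequence for completeness is
recorded in \S\ref{secApp}.

\section{Unipotence}\label{secU}

Throughout, $G$ is a group of finite Morley rank, possibly with additional
structure, and \emph{definable} means interpretable in $G$ with parameters. A
\emph{definable section} of a group $H$ is a quotient $A/B$ with
$B\lhd A\le H$ definable. We write $K_+$ and $K^*$ for the additive and
multiplicative groups of a field $K$. We freely use additivity of rank, the
descending chain condition on definable subgroups, and connected components
$H^\circ$; see \cite{BN}. We also need the following.

\begin{fact}[Theorem 3.1 and Corollary 3.3 of \cite{Po}]\label{fields}
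An infinite definable field $K$ is algebraically closed. If it has
characteristic zero, then the only definable subgroups of $K_+$ are $0$ and
$K_+$.
\end{fact}

\begin{fact}[Zilber's field theorem; Theorem 9.1 of \cite{BN}]\label{zilber}
Let $T$ and $V$ be infinite definable abelian groups, with $T$ acting
definably and faithfully on $V$. Suppose that $V$ has no proper infinite
definable $T$-invariant subgroup. Then there are a definable field $K$, a
definable isomorphism $V\cong K_+$, and a definable embedding $T\to K^*$.
\end{fact}

\begin{fact}[Corollary 5.29 of \cite{BN} and Corollary 3.19 of \cite{Po}]
\label{derived}
Let $X$ be a connected definable group. The terms of its lower central series
are definable and connected. If $X$ is solvable, then $X'$ is nilpotent.
\end{fact}

\subsection{Characters}

Fix a family $\cH$ of definable solvable subgroups of $G$. It will eventually
be the family of values of the signalizer functor. Let $\cK$ be the set of
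infinite definable fields $K$ such that $K_+$ is definably isomorphic to a
definable section of some member of $\cH$. This set may be empty, and its
members may have different characteristics.

\begin{definition}
A \emph{character} of a definable group $A$ is a definable homomorphism
$A\to K^*$ with $K\in\cK$. We call $A$ \emph{unipotent} (relative to $\cH$)
if it is connected and all its characters are trivial.
\end{definition}

\begin{lemma}\label{closure}
\leavevmode
\begin{enumerate}
\item Images of unipotent groups under definable homomorphisms are unipotent.
\item If $B\lhd A$ are definable, and $B$ and $A/B$ are unipotent, then so
is $A$.
\item Each definable group $H$ has a unipotent subgroup $U(H)$ containing all
the others. A definable isomorphism $H_1\to H_2$ maps $U(H_1)$ onto $U(H_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Connectedness passes to images and extensions. A character of an image pulls
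back to a character of the original group, which gives (1). In (2), a
character of $A$ kills $B$, so it comes from $A/B$ and is trivial.

For (3), let $U(H)$ be the smallest definable subgroup containing every
unipotent subgroup of $H$. Its connected component also contains them all, as
does the kernel of any of its characters. By minimality, $U(H)$ is unipotent.
The last assertion follows from (1).
\end{proof}

\subsection{Non-triviality}

\begin{lemma}\label{exists}
If some member of $\cH$ is infinite, then $U(H)\ne1$ for some $H\in\cH$.
\end{lemma}

\begin{proof}
If $\cK$ is empty, then $U(H)=H^\circ$ and we are done. Otherwise, as the
fields in $\cK$ have rank at most $\rk(G)$, we may choose $K\in\cK$ of
maximal rank. Take $H\in\cH$ having $K_+$ as a definable section. Let
$A\le H$ be minimal among the definable subgroups that admit a definable
homomorphism $f:A\to K_+$ with infinite image. Then $A$ is infinite, and it
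is connected because $f(A^\circ)$ is infinite. We show that $A$ is unipotent.

Suppose that $\chi:A\to L^*$ is a non-trivial character, and put
$T=\chi(A)$. By minimality of $A$, the group $F=f(\ker\chi)$ is finite. So
$f$ induces a definable homomorphism
\[ \bar f:T\longrightarrow K_+/F \]
with infinite image. The group $T\le L^*$ is divisible, since it is connected
and each map $x\mapsto x^n$, $n\ge1$, has finite kernel. Hence $K_+/F$ does
not have finite exponent, and $K$ has characteristic zero. By
Fact~\ref{fields}, $F=0$ and $\bar f$ is onto. The choice of $K$ now gives
\[ \rk(K)\le\rk(T)\le\rk(L)\le\rk(K). \]
Thus $\ker\bar f$ is finite and $T$ has finite index in $L^*$. As $L$ is
algebraically closed, $L^*$ is divisible, so $T=L^*$. But $K_+$ is
torsion-free, so $\ker\bar f$ contains the infinitely many roots of unity of
$L$, a contradiction.
\end{proof}

\subsection{Nilpotence}

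\begin{lemma}\label{nilp}
Every unipotent definable section $X$ of a member of $\cH$ is nilpotent.
\end{lemma}

\begin{proof}
We use induction on $\rk(X)$, and may assume $X'\ne1$. By
Fact~\ref{derived}, $X'$ is nilpotent, and the last non-trivial term $W$ of
its lower central series is definable and connected, hence infinite. It is
normal in $X$ and central in $X'$. Choose $V\le W$ minimal among the infinite
definable normal subgroups of $X$.

The group $T=X/C_X(V)$ is connected and abelian. If $T\ne1$, then
Fact~\ref{zilber} gives a field $K$ with $V\cong K_+$ and a definable
embedding $T\to K^*$. Then $K\in\cK$, and $X\to T\to K^*$ is a non-trivial
character, which is impossible. So $V$ is central in $X$. By
Lemma~\ref{closure}(1) and induction, $X/V$ is nilpotent, and therefore so
is $X$.
\end{proof}

\section{Centralizers}\label{secC}

Let $p$ be a prime. A \emph{$p^\perp$-group} is a group with no element of
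order $p$. We shall use the standard observation that
\begin{equation}\label{roots}
\text{the map $x\mapsto x^p$ is onto in any definable $p^\perp$-group $X$.}
\tag{$*$}
\end{equation}
Indeed, each $x\in X$ lies in the definable abelian group $Z(C_X(x))$. The
$p$th power map is an injective endomorphism of this group, and so is onto by
the descending chain condition.

\begin{lemma}\label{cent}
Let $A$ be a nilpotent unipotent $p^\perp$-group, and let $t$ be a definable
automorphism of $A$ with $t^p=1$. Then $C=C_A(t)$ is unipotent.
\end{lemma}

\begin{proof}
We use induction on $\rk(A)$, and may assume $A\ne1$. The central
$t$-invariant subgroup $Z=U(Z(A))$ is non-trivial. This is clear if $A$ is
abelian. Otherwise take $a\in Z_2(A)\setminus Z(A)$; then $x\mapsto[x,a]$ is
a non-trivial definable homomorphism $A\to Z(A)$, and its image lies in $Z$
by Lemma~\ref{closure}. Being connected, $Z$ is infinite.

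The quotient $A/Z$ is a $p^\perp$-group. For if $x^p\in Z$, then $x^p=z^p$
for some $z\in Z$ by \eqref{roots}, so $(xz^{-1})^p=1$ and $x=z$. Let $M$ be
the preimage in $A$ of $C_{A/Z}(t)$. By induction, $M/Z$ is unipotent.

For $x\in M$, the elements $x,x^t,\dots,x^{t^{p-1}}$ lie in $xZ$, so they
commute with each other. As $t$ permutes them cyclically,
\[ N(x):=x\,x^t\cdots x^{t^{p-1}}\ \in\ C\cap x^pZ. \]
Applying \eqref{roots} to $M$ gives $M=CZ$. Thus $C/(C\cap Z)\cong M/Z$ is
unipotent. Moreover, $N$ restricts to a definable homomorphism
$Z\to C\cap Z$. On $C\cap Z$ this is the $p$th power map, so it is onto by
\eqref{roots}. Hence $C\cap Z$ is unipotent by Lemma~\ref{closure}(1), and
$C$ is unipotent by Lemma~\ref{closure}(2).
\end{proof}

\section{Signalizer Functors}\label{secSF}

Let $E$ be an elementary abelian $p$-subgroup of $G$, finite or infinite, and
write $E^*=E\setminus\{1\}$. An \emph{$E$-signalizer functor} $\theta$
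assigns to each $s\in E^*$ a definable $p^\perp$-subgroup $\theta(s)$ of $G$
in such a way that
\begin{enumerate}
\item $\theta(s)^g=\theta(s^g)$ whenever $g\in G$ and $s,s^g\in E^*$;
\item $\theta(s)\cap C_G(t)\le\theta(t)$ whenever $s,t\in E^*$.
\end{enumerate}
It is customary to require $\theta(s)\le C_G(s)$ as well. That condition
passes to subgroups and plays no part in the proof below.

The functor is \emph{connected}, \emph{solvable} or \emph{nilpotent} if all
its values are. It is \emph{non-trivial} if some value is non-trivial, and
\emph{non-finite} if some value is infinite. A \emph{normal subfunctor} of
$\theta$ is an $E$-signalizer functor $\tilde\theta$ with
$\tilde\theta(s)\lhd\theta(s)$ for every $s\in E^*$.

\begin{theorem}[Theorem 4.2 of \cite{Bu04}]\label{main}
Let $E$ be an elementary abelian $p$-subgroup of a group $G$ of finite Morley
rank. Every non-finite solvable $E$-signalizer functor $\theta$ on $G$ has a
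non-trivial connected nilpotent normal subfunctor.
\end{theorem}

\begin{proof}
Take $\cH=\{\theta(s):s\in E^*\}$, and set
\[ \tilde\theta(s)=U(\theta(s)). \]
These are definable connected $p^\perp$-groups. They are not all trivial by
Lemma~\ref{exists}, and they are nilpotent by Lemma~\ref{nilp}. By
Lemma~\ref{closure}(3), $U(H)^g=U(H^g)$ for every definable $H\le G$ and
every $g\in G$. Hence $\tilde\theta(s)\lhd\theta(s)$, and $\tilde\theta$
inherits condition (1) from $\theta$.

Let $s,t\in E^*$. Since $s^t=s$, the element $t$ normalizes
$\tilde\theta(s)$. By Lemma~\ref{cent}, $\tilde\theta(s)\cap C_G(t)$ is
unipotent. It lies in $\theta(t)$ by condition (2) for $\theta$, and
therefore in $U(\theta(t))=\tilde\theta(t)$. This is condition (2) for
$\tilde\theta$.
\end{proof}

\section{Applications}\label{secApp}

As in \cite[\S5]{Bu04}, Theorem~\ref{main} is meant to be combined with
Borovik's completeness theorem. In this section we assume
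$\theta(s)\le C_G(s)$ for all $s\in E^*$. Put
$\theta(E)=\langle\theta(s):s\in E^*\rangle$, and call $\theta$
\emph{complete} if $\theta(E)$ is a $p^\perp$-group with
$C_{\theta(E)}(s)=\theta(s)$ for all $s\in E^*$.

\begin{fact}[Borovik \cite{Bo95}; Theorem 6.2 of \cite{Bu04}]\label{borovik}
If $E$ is finite of order at least $p^3$, then every connected nilpotent
$E$-signalizer functor on $G$ is complete.
\end{fact}

\begin{corollary}[cf.\ Theorem 5.2 of \cite{Bu04}]
If $E$ is finite of order at least $p^3$, then every non-finite solvable
$E$-signalizer functor on $G$ has a non-trivial normal subfunctor which is
connected, nilpotent and complete.
\end{corollary}

\begin{proof}
Apply Fact~\ref{borovik} to the subfunctor given by Theorem~\ref{main}.
\end{proof}

To use these results in a group of odd type, one must first produce a
signalizer functor. Without the tameness hypothesis of \cite{Bo95} this is a
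separate problem, which is explained and resolved in \cite{Bu07}. That work,
like \cite{DJ}, uses the whole scale of reduced ranks. The argument above
removes the scale from the proof of Theorem~\ref{main}; we make no claim to
replace it in those other applications.

\begin{thebibliography}{FITW}

\bibitem[Bo95]{Bo95}
A.~V. Borovik, Simple locally finite groups of finite Morley rank and odd
type, in \emph{Finite and Locally Finite Groups}, Kluwer, 1995, 247--284.

\bibitem[BN]{BN}
A.~V. Borovik and A.~Nesin, \emph{Groups of Finite Morley Rank}, Oxford Logic
Guides 26, Oxford University Press, 1994.

\bibitem[Bu04]{Bu04}
J.~Burdges, A signalizer functor theorem for groups of finite Morley rank,
\emph{J. Algebra} 274 (2004), 215--229; arXiv:math/0308049.

\bibitem[Bu07]{Bu07}
J.~Burdges, Signalizers and balance in groups of finite Morley rank,
arXiv:0711.4210.

\bibitem[DJ]{DJ}
A.~Deloro and E.~Jaligot, Groups of finite Morley rank with solvable local
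subgroups, \emph{Comm. Algebra} 40 (2012); arXiv:0802.1394.

\bibitem[FITW]{FITW}
M.~Ferrara, M.~Invitti, M.~Trombetti and F.~O. Wagner, Bisoluble and
binilpotent skew braces of finite Morley rank, arXiv:2609.27999.

\bibitem[Fr09]{Fr09}
O.~Fr\'econ, Pseudo-tori and subtame groups of finite Morley rank,
\emph{J. Group Theory} 12 (2009), 305--315.

\bibitem[Po]{Po}
B.~Poizat, \emph{Groupes stables}, Nur al-Mantiq wal-Ma'rifah, 1987; English
translation, \emph{Stable Groups}, American Mathematical Society, 2001.

\bibitem[Wa01]{Wa01}
F.~O. Wagner, Fields of finite Morley rank, \emph{J. Symbolic Logic} 66
(2001), 703--706.

\end{thebibliography}

\end{document}
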